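# A Short Proof of the Tail Asymptotics for Edge Gaps in Unitary Ensembles and the Airy Point Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu recently determined both tails of the gap between the $k$th and $(k+1)$st largest particles, in one-cut regular unitary ensembles and in the Airy point process. We give short proofs of both theorems in their full range. For large gaps, we show that the finite-$N$ kernel is a small perturbation of the Airy kernel in a norm defined by the Airy resolvent. This replaces the steepest descent analysis of truncated orthogonal polynomials. For small gaps, the coefficient $k/6$ comes from one application of the divergence theorem on the Weyl chamber, and the Airy remainder improves from $O(b^4)$ to $O(b^5)$.

## 1. Introduction

Let $\lambda_1>\dots>\lambda_N$ have joint density proportional to
$$\prod_{i<j}(\lambda_i-\lambda_j)^2\,e^{-N\sum_iV(\lambda_i)}.\tag{1.1}$$
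For one-cut regular $V$, the largest eigenvalues converge after rescaling to the Airy point process [DKMVZ, PS03], whose top particle has the Tracy–Widom distribution $F_2$ [TW].

The first gap of this process was expressed through Painlevé transcendents by Witte, Bornemann and Forrester [WBF] and by Perret and Schehr [PeS], who also expanded its tails formally. Liu [L] proved tail asymptotics for the $k$th gap, both for the Airy process and for (1.1). Subsequently, Liu and Zhang [LZ] treated the related probability that a large deterministic interval contains $k$ points of a limiting $\beta$-process.

To our knowledge, [L] contains the only proof of the gap asymptotics. For the right tail, it carries out two Riemann–Hilbert (RH) analyses, one for the model problem of Rider and Zhou [RZ] and one for polynomials orthogonal on a moving half-line. It then localizes the resulting integrals by induction on $k$. For the left tail, it uses the right-tail theorem, a Painlevé computation for the thinned Airy process, and an $L^1$ limit theorem for Janossy densities.

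The proof below needs none of these steps. It starts from classical facts about the untruncated kernel, the Airy resolvent and $F_2$, stated in Section 2.1, and uses no result of [L] or [RZ].

### 1.1 Main results

**Assumption 1.** The potential $V$ is a real polynomial of even degree $d\ge2$ with positive leading coefficient. Its equilibrium measure has support $[A,B]$ and density $\rho(x)=\sqrt{(B-x)(x-A)}\,h(x)$, with $h$ analytic and positive near $[A,B]$. For a suitable constant $\ell$, the function
$$\Phi(x):=V(x)+\ell-2\int\log|x-t|\,\rho(t)\,dt$$
vanishes on $[A,B]$ and is positive on the rest of $\mathbb R$.

Put
$$\kappa:=\bigl(\pi\sqrt{B-A}\,h(B)\bigr)^{2/3},\qquad \varepsilon:=\frac1{\kappa N^{2/3}},\qquad \Gamma(s):=\frac{\Phi'(B+s)}{\kappa^{3/2}\sqrt s}.$$
The function $\Gamma$ is analytic at $0$, with $\Gamma(0)=2$. Let $\zeta_{N,j}:=(\lambda_j-B)/\varepsilon$ and $\Delta_{N,k}:=\zeta_{N,k}-\zeta_{N,k+1}$. Let $\Delta_{\mathrm{Ai},k}$ be the corresponding gap of the Airy process. The integer $k\ge1$ is fixed throughout.

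#### Right tails

**Theorem 1.1** ([L, Theorem 1.1]). *With $\zeta$ the Riemann zeta function, let*
$$C_k:=2^{-3k^2-k+1+5/48}\,e^{\zeta'(-1)}\,\pi^{1/2-k}\,k^{-5/16}\prod_{j=0}^{k-2}j!\,(j+2)!.$$
*If $a=a_N\to\infty$ and $a=o(N^{2/3})$, then*
$$\log\mathbb P(\Delta_{N,k}>a)=-kN\Phi(B+a\varepsilon)+\tfrac43k^{3/2}\Gamma(a\varepsilon)^{3/2}a^{3/4}-\tfrac{48k^2-11}{32}\log a+\log C_k+o(1).\tag{1.2}$$
*As $a\to\infty$,*
$$\log\mathbb P(\Delta_{\mathrm{Ai},k}>a)=-\tfrac{4k}3a^{3/2}+\tfrac{8\sqrt2}3k^{3/2}a^{3/4}-\tfrac{48k^2-11}{32}\log a+\log C_k+o(1).\tag{1.3}$$

#### Left tails

**Theorem 1.2.** *There are numbers $c_N\to k/2$ such that, uniformly for large $N$ and $0<b\le1$,*
$$\mathbb P(\Delta_{N,k}<b)=\tfrac13c_Nb^3+O(b^5).\tag{1.4}$$
*In particular, $\mathbb P(\Delta_{N,k}<b_N)=\frac k6b_N^3[1+o(1)]$ for every sequence $b_N\downarrow0$. Moreover,*
$$\mathbb P(\Delta_{\mathrm{Ai},k}<b)=\tfrac k6b^3+O(b^5),\qquad b\downarrow0.\tag{1.5}$$

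This contains [L, Theorem 1.4], where the remainder in (1.5) is $O(b^4)$. We do not revisit the conditional limit laws of [L].

### 1.2 Proof strategy

As in [L], we write the right tail as an integral of Janossy densities, take divided differences, and finish with a Laguerre integral and Laplace's method. The difficulty is to evaluate the Janossy density with relative error $o(1)$ when the wall is at $s\asymp-a^{1/4}$.

The Airy resolvent $G=(I-K_s)^{-1}$ is then exponentially large in norm, so ordinary perturbation bounds fail. However, in a conformal coordinate the finite-$N$ correction is built from the functions $x^m\mathrm{Ai}$ and $x^m\mathrm{Ai}'$. Corrections of this form are used for bounded $s$ in [LMZ]. We measure them in the norm $\|G^{1/2}\cdot\|$. In this norm $\mathrm{Ai}$ and $\mathrm{Ai}'$ have only polynomial size, and a commutator inequality controls multiplication by $x$. The perturbation turns out to have size $a^{1/2}N^{-1/3}$, which tends to zero exactly in the range of (1.2).

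For the Airy resolvent itself we use its representation by solutions of a Schrödinger equation. This representation appears in [PeS], in [CGRT], and in a remark of [L].

For the left tail, the square root of (1.1) solves a Schrödinger equation on the Weyl chamber and vanishes on its walls. Rellich's identity [R] equates the collision coefficient with the mean force on the top $k$ particles. The same wall integrals occur in physics as local exchange coefficients [LKTVZ].

Both Airy statements are obtained as limits of the finite-$N$ ones.

### 1.3 Organization of the paper

Section 2 contains the kernel estimates. Theorem 1.1 is proved in Section 3. Theorem 1.2 is proved in Section 4, which uses only Sections 2.1–2.3.

### Notation

Positive constants $c,C$ may depend on $V$, $k$ and other fixed parameters, and $N$ is always large. We write $(f,g)=\int fg$ for the bilinear pairing and $\Delta(\mathbf x)=\prod_{i<j}(x_i-x_j)$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

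## 2. Kernel Analysis

### 2.1 Classical inputs

Let $U(\xi):=NV(B+\varepsilon\xi)$. Let $\mathbf p(\xi)\in\mathbb R^N$ be the vector of the first $N$ orthonormal polynomials for the weight $e^{-U}$, multiplied by $e^{-U/2}$. The points $\zeta_{N,j}$ have correlation kernel $K_N(\xi,\eta)=\mathbf p(\xi)\cdot\mathbf p(\eta)$. Their density on $\xi_1>\dots>\xi_N$ is $\psi^2$, where
$$\psi(\xi):=\det[\mathbf p(\xi_1),\dots,\mathbf p(\xi_N)].$$
The Airy kernel
$$K(x,y)=\frac{\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)}{x-y}=\int_0^\infty\mathrm{Ai}(x+t)\mathrm{Ai}(y+t)\,dt$$
is the spectral projection of $\mathcal D=-\partial_x^2+x$ onto $(-\infty,0]$. Put $\Psi:=(\mathrm{Ai},\,N^{-1/3}\mathrm{Ai}')^{\mathsf T}$. Besides standard Airy asymptotics [DLMF, §9.7], we use four published facts.

**(I) The kernel near the edge** ([DKMVZ]; see [K, §6.4] for the one-cut case). On a fixed disk about $B$, the function $\mathfrak f:=(\frac34\Phi)^{2/3}$, continued from the right of $B$, is conformal with $\mathfrak f'(B)=\kappa$. For real $\lambda,\lambda'$ in this disk, the correlation kernel of (1.1) equals
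$$\frac{N^{1/3}}{\lambda-\lambda'}\det\Bigl[M_N(\lambda)\Psi\bigl(N^{2/3}\mathfrak f(\lambda)\bigr),\ M_N(\lambda')\Psi\bigl(N^{2/3}\mathfrak f(\lambda')\bigr)\Bigr].$$
Here $M_N$ is a holomorphic $2\times2$ matrix, bounded uniformly in $N$, with $\det M_N=1$. Up to constant matrices, it is the error matrix times the $N$-independent part of the prefactor of the Airy parametrix.

**(II) Global behaviour** ([DKM, DKMVZ, J, PS03]). The mean empirical measure converges weakly to $\rho$. For fixed $\delta>0$ and $m\ge0$,
$$\mathbb E\sum_j(1+|\lambda_j|)^m\,\mathbf 1\{\operatorname{dist}(\lambda_j,[A,B])>\delta\}=O(e^{-cN}).$$
The top $k+1$ points $\zeta_{N,j}$ converge jointly in law to the top $k+1$ Airy particles. With $V'[x,t]:=(V'(x)-V'(t))/(x-t)$,
$$q_V(x):=\tfrac14V'(x)^2-\int V'[x,t]\rho(t)\,dt=-\pi^2\rho(x)^2,\qquad x\in[A,B].\tag{2.1}$$

**(III) The Airy resolvent** ([TW, §§II–III]). Let $K_s$ be the restriction of $K$ to $L^2(s,\infty)$. Put $G_s:=(I-K_s)^{-1}$ and $L_s:=G_s-I$, and recall that $F_2(s)=\det(I-K_s)$. The functions $Q_s:=G_s\mathrm{Ai}$ and $P_s:=G_s\mathrm{Ai}'$ and the kernel $L_s$ extend to entire functions through their integral equations. Set
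$$q(s):=Q_s(s),\qquad u(s):=(\mathrm{Ai},Q_s),\qquad v(s):=(\mathrm{Ai}',Q_s).$$
Then
$$(\partial_s+\partial_z)Q_s=P_s-uQ_s,\qquad(\partial_s+\partial_z)P_s=(z-2v)Q_s+uP_s,$$
$$(\partial_s+\partial_z+\partial_w)L_s(z,w)=-Q_s(z)Q_s(w),$$
$$u'=-q^2,\qquad u^2-2v=q^2,\qquad q''=sq+2q^3,\qquad q\sim\mathrm{Ai}\ \text{ at }+\infty.$$

**(IV) Asymptotics at $-\infty$** ([HM, DIK]). As $t\to\infty$,
$$q(-t)\sim\sqrt{t/2},\qquad F_2(-t)\sim2^{1/24}e^{\zeta'(-1)}t^{-1/8}e^{-t^3/12}.$$

### 2.2 The kernel in a conformal coordinate

Put
$$\varphi(\xi):=N^{2/3}\mathfrak f(B+\varepsilon\xi),\qquad\Theta(t):=N\Phi(B+\varepsilon t)=\tfrac43\varphi(t)^{3/2}\quad(t\ge0).$$
Fix a small $\delta>0$ and let $r:=\delta N^{2/3}$. On $[-2r,2r]$ we have $\frac12\le\varphi'\le2$ and $\varphi'(\xi)=1+O(|\xi|N^{-2/3})$, and each higher derivative of $\varphi$ is bounded. Also $\Theta'(t)=\sqrt t\,\Gamma(\varepsilon t)$. Let $\widetilde K$ be the correlation kernel in the variable $x=\varphi(\xi)$:
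$$K_N(\xi,\eta)=\sqrt{\varphi'(\xi)\varphi'(\eta)}\,\widetilde K(\varphi(\xi),\varphi(\eta)).$$

**Lemma 2.1.** *For $|z|,|w|<4r$, we have $\widetilde K=K+E$, where*
$$E(z,w)=\sum_{m,n\ge0}\Bigl(\frac z{4r}\Bigr)^m\Bigl(\frac w{4r}\Bigr)^n\,\Psi(z)^{\mathsf T}H_{mn}\Psi(w),\qquad\|H_{mn}\|\le CN^{-1/3}.\tag{2.2}$$

*Proof.* Write $\lambda(z)=\mathfrak f^{-1}(N^{-2/3}z)$ and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. By (I),
$$\widetilde K(z,w)=N^{1/3}\,\frac{\Psi(z)^{\mathsf T}\Omega(z,w)\Psi(w)}{z-w},$$
where
$$\Omega(z,w):=\frac{(z-w)\sqrt{\lambda'(z)\lambda'(w)}}{\lambda(z)-\lambda(w)}\,M_N(\lambda(z))^{\mathsf T}JM_N(\lambda(w)).$$
Replacing $\Omega$ by $J$ gives $K$. For small $\delta$, the matrix $\Omega$ is holomorphic and uniformly bounded for $|z|,|w|\le5r$. It equals $J$ on the diagonal because $\det M_N=1$. By Cauchy's estimates, $N^{1/3}(\Omega-J)/(z-w)$ is holomorphic and $O(N^{-1/3})$ for $|z|,|w|\le4r$. Its Taylor series gives (2.2). ∎

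Let $T(t):=\int_t^\infty|\mathbf p|^2$ be the mean number of points above $t$. The Airy asymptotics and (2.2) give $\widetilde K(x,x)\le Ce^{-\frac43x^{3/2}}$ on $[0,r]$. Together with (II), this yields
$$T(t)\le Ce^{-\Theta(t)}+Ce^{-cN},\qquad0\le t\le r/2.\tag{2.3}$$
Since $|\mathbf p^{(j)}(t)|^2=\partial_1^j\partial_2^jK_N(t,t)$, differentiating (2.2) gives in the same way, for $|t|\le r/2$ and $j\le2$,
$$|\mathbf p^{(j)}(t)|^2\le C(1+|t|)^Ce^{-\max(t,0)},\qquad T(t)\le C(1+|t|)^C.\tag{2.4}$$

### 2.3 A priori bounds

The matrix $\mathcal C_t:=\int_t^\infty\mathbf p\,\mathbf p^{\mathsf T}$ has eigenvalues $1>\tau_1(t)\ge\dots\ge\tau_N(t)>0$. These are also the nonzero eigenvalues of $K_N$ on $L^2(t,\infty)$. Define
$$D_l(t):=\prod_{j>l}(1-\tau_j(t)),$$
which is nondecreasing in $t$.

**Lemma 2.2.** *For any $\mathbf v_1,\dots,\mathbf v_l\in\mathbb R^N$,*
$$\int_{t>\eta_1>\dots>\eta_{N-l}}\det[\mathbf v_1,\dots,\mathbf v_l,\mathbf p(\eta_1),\dots,\mathbf p(\eta_{N-l})]^2\,d\eta\le D_l(t)\prod_{i=1}^l|\mathbf v_i|^2.$$

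*Proof.* Multiply every column by $(I-\mathcal C_t)^{-1/2}$, which makes the entries of $\mathbf p$ orthonormal on $(-\infty,t)$. Rotate so that the first $l$ columns lie in the span of the first $l$ coordinate vectors. Andréief's identity then shows that the integral equals
$$\det(I-\mathcal C_t)\,\det\bigl[\mathbf v_i\cdot(I-\mathcal C_t)^{-1}\mathbf v_j\bigr]_{i,j\le l}.$$
The $l$th exterior power of $(I-\mathcal C_t)^{-1}$ has norm $\prod_{j\le l}(1-\tau_j)^{-1}$. Hadamard's inequality completes the proof. ∎

**Lemma 2.3.** *For fixed $l$ and $0\le\mu\le r$, we have $D_l(-\mu)\le Ce^{-c\mu^3}$.*

*Proof.* We may assume that $\mu$ is large. Put $\nu=\mu/4$, $n=\lfloor\nu^{3/2}/100\rfloor$ and $\mathcal I=[-2\nu,0]$, so that $\varphi^{-1}(\mathcal I)\subset[-\mu,0]$. We construct $n$ trial functions for $\widetilde K$ on $\mathcal I$.

Let $\mathcal H_j$ be the real span of the first $j$ Hermite functions of $(x+\nu)/\nu^{1/4}$. By the ladder relations, $x+\nu$ and $\partial_x$ map $\mathcal H_j$ into $\mathcal H_{j+1}$, with norms at most $\nu^{1/4}\sqrt{2j}$ and $\nu^{-1/4}\sqrt{2j}$. For $j\le5n$, these bounds are at most $\nu/\sqrt{10}$ and $\sqrt{\nu/10}$. Hence, for $g\in\mathcal H_{3n}$,
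$$\|(x+\nu)^ng\|\le(\nu/2)^n\|g\|,\qquad\|(\mathcal D+\nu)^ng\|\le(\nu/2)^n\|g\|.$$
Now $|x+\nu|\ge\nu$ off $\mathcal I$, and $\mathcal D+\nu\ge\nu$ on the range of $I-K$. So $\tilde g:=\mathbf 1_{\mathcal I}g$ satisfies
$$\|g-\tilde g\|\le2^{-n}\|g\|,\qquad(\tilde g,(I-K)\tilde g)\le C4^{-n}\|\tilde g\|^2.$$

Impose the $2n$ linear conditions $(\tilde g,x^m\Psi)=0$, $0\le m<n$. They remove from (2.2) every term in which either index is less than $n$. Since $\int_{\mathcal I}|\Psi|^2\le CN^{1/3}$, it follows that $|(\tilde g,E\tilde g)|\le C16^{-n}\|\tilde g\|^2$.

Thus $I-\widetilde K\le C4^{-n}$, as a quadratic form, on a subspace of $L^2(\mathcal I)$ of dimension at least $n$. By the min–max principle, $1-\tau_n(-\mu)\le C4^{-n}$. Therefore $D_l(-\mu)\le(C4^{-n})^{n-l}\le e^{-c\mu^3}$. ∎

Take $\mathbf v_i=\mathbf p(\xi_i)$ in Lemma 2.2 and integrate over the $\xi_i$. For $0\le\mu\le r/2$ and $t\ge-\mu$, we obtain
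$$\mathbb P(\zeta_{N,k}>t,\ \zeta_{N,k+1}\le-\mu)\le C\,T(t)^ke^{-c\mu^3},\tag{2.5}$$
$$\mathbb P(\zeta_{N,k+1}\le-\mu)\le\sum_{l=0}^kT(-\mu)^lD_l(-\mu)\le Ce^{-c\mu^3}.\tag{2.6}$$
Hadamard's inequality for the $k$-point correlation function also gives $\mathbb P(\zeta_{N,k}>t)\le T(t)^k$.

### 2.4 Asymptotics of the Airy resolvent

In this subsection and the next, $a\to\infty$. All estimates are uniform for $-s/a^{1/4}$ in compact subsets of $(0,\infty)$ and for $b/a$, $b'/a$ in compact subsets of the open right half-plane. Define
$$\omega(b):=\tfrac43b^{3/2}+2s\sqrt b,\qquad\mathcal A(b):=(4\pi)^{-1/2}b^{-1/4}e^{-\omega(b)/2}.$$
Taylor's formula gives
$$\tfrac43(s+b)^{3/2}=\omega(b)+\frac{s^2}{2\sqrt b}+o(1).\tag{2.7}$$
The middle term on the right is bounded, so
$$|\mathrm{Ai}(s+b)|+a^{-1/2}|\mathrm{Ai}'(s+b)|\le C|\mathcal A(b)|.\tag{2.8}$$

**Lemma 2.4.** *We have*
$$L_s(s+b,s+b')=\mathcal A(b)\mathcal A(b')\Bigl[\frac1{\sqrt b+\sqrt{b'}}+o(a^{-1/2})\Bigr].\tag{2.9}$$

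*Proof.* Let $f_b(t):=Q_t(t+b)$. The integral equations for $Q_t$, $P_t$ and $L_t$ show that, as $t\to+\infty$, we have $f_b(t)/\mathrm{Ai}(t+b)\to1$, $f_b'(t)\to0$ and $L_t(t+b,t+b')\to0$. The identities in (III) therefore give
$$f_b''=(t+b+2q^2)f_b,\qquad L_s(s+b,s+b')=\int_s^\infty f_bf_{b'}\,dt.$$

By (IV), $t+2q(t)^2=o(|t|)$ as $t\to-\infty$. We accordingly compare $f_b$ with the $C^1$ function
$$g_b(t):=\begin{cases}\mathrm{Ai}(t+b),&t\ge0,\\ \mathrm{Ai}(b)e^{-\sigma t},&t\le0,\end{cases}\qquad\sigma:=-\frac{\mathrm{Ai}'(b)}{\mathrm{Ai}(b)}=\sqrt b+O(a^{-1}).$$
The Airy asymptotics give $g_b(s)\sim\mathcal A(b)$ and
$$|g_b(t')/g_b(t)|\le e^{-c\sqrt a\,(t'-t)},\qquad t'\ge t.\tag{2.10}$$

We have $(f_b'g_b-f_bg_b')'=Rf_bg_b$, where $R=2q^2$ for $t>0$ and $R=t+2q^2+b-\sigma^2$ for $t<0$. Here $\int_s^\infty|R|=o(s^2)=o(\sqrt a)$. The ratio $\theta:=f_b/g_b$ tends to $1$ at $+\infty$ and satisfies
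$$\theta'(t)=-\int_t^\infty R(t')\,\theta(t')\,\frac{g_b(t')^2}{g_b(t)^2}\,dt'.$$
Integrating and using (2.10), we get
$$\sup_{t\ge s}|\theta-1|\le Ca^{-1/2}\int_s^\infty|R|\cdot\sup_{t\ge s}|\theta|=o(1)\sup_{t\ge s}|\theta|.$$
Hence $f_b=g_b[1+o(1)]$ uniformly on $[s,\infty)$.

By (2.10), replacing $f$ by $g$ in $\int_s^\infty f_bf_{b'}$ costs $o(a^{-1/2})|g_b(s)g_{b'}(s)|$, and so does discarding $t>0$. The remaining integral of an exponential over $[s,0]$ gives (2.9). ∎

### 2.5 Comparison with the finite-$N$ resolvent

The following elementary inequality is in the spirit of the commutator inequalities of [BDK].

**Lemma 2.5.** *Let $K_0\ge0$ be compact with $\|K_0\|<1$, let $G=(I-K_0)^{-1}$, and let $X$ be bounded. Then*
$$\|G^{1/2}XG^{-1/2}\|\le\|X\|+\|G^{1/2}[X,K_0]G^{1/2}\|_2.$$

*Proof.* Take an orthonormal eigenbasis of $G^{1/2}$, with eigenvalues $\gamma_i>0$, and put $t=\gamma_i/\gamma_j$. The $(i,j)$ entry of $G^{1/2}XG^{-1/2}-X$ is $(t-1)X_{ij}$. That of $G^{1/2}[X,K_0]G^{1/2}$ is $(t^{-1}-t)X_{ij}$. Since $|t-1|\le|t-t^{-1}|$, the first operator has the smaller Hilbert–Schmidt norm. ∎

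Now let $a=a_N=o(N^{2/3})$. We work on $L^2(s,\infty)$ and put $\chi:=\mathbf 1_{(s,r]}$, $\widetilde K_s:=\chi\widetilde K\chi$, $k_z:=K(z,\cdot)$ and $\tilde k_z:=\chi\widetilde K(z,\cdot)$. The two resolvent kernels are
$$L_s(z,w)=K(z,w)+(k_z,G_sk_w),\qquad\widetilde L_s(z,w):=\widetilde K(z,w)+\bigl(\tilde k_z,(I-\widetilde K_s)^{-1}\tilde k_w\bigr).$$

**Proposition 2.6.** *We have $\det(I-\widetilde K_s)\sim F_2(s)$, and (2.9) holds with $\widetilde L_s$ in place of $L_s$.*

*Proof.* Write $G=G_s$ and $\|g\|_*:=\|G^{1/2}g\|$. By (IV), $\|G\|\le1/F_2(s)=e^{o(N)}$. The integrals of $|\Psi|^2$ and $x^2K(x,x)$ over $(r,\infty)$ are $O(e^{-cN})$. Errors caused by the cutoff $\chi$ therefore remain $O(e^{-cN})$ after multiplication by $G^{1/2}$.

*Step 1: the functions $x^m\Psi$.* Differentiating the Neumann series gives $\frac d{ds}(\mathrm{Ai}',P_s)=-P_s(s)^2$, and $P_s(s)=q'+uq$ by (III). On $[s,0]$ we have $q=O(|s|^{1/2})$ by (IV). Hence $u=O(s^2)$, and integrating the equation for $q''$ gives $q'=O(|s|^{5/2})$. Consequently
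$$\|\mathrm{Ai}\|_*^2=\int_s^\infty q^2=O(a^{1/2}),\qquad\|\mathrm{Ai}'\|_*^2=\int_s^\infty(q'+uq)^2=O(a^{3/2}).$$
In particular, both components of $\chi\Psi$ have $*$-norm $O(a^{1/4})$.

Let $X$ be multiplication by $x\chi(x)$. The kernel of $[X,K_s]$ is $\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)$, up to a term of Hilbert–Schmidt norm $O(e^{-cN})$. By Lemma 2.5, the norm of $X$ with respect to $\|\cdot\|_*$ is at most
$$r+2\|\mathrm{Ai}\|_*\|\mathrm{Ai}'\|_*+o(1)=r+O(a)\le2r.$$
It follows that
$$\|\chi\,(x/4r)^m\Psi\|_*\le C2^{-m}a^{1/4},\qquad m\ge0.\tag{2.11}$$

*Step 2: the determinant.* Let $S:=G^{1/2}(\widetilde K_s-K_s)G^{1/2}$, so that
$$I-\widetilde K_s=G^{-1/2}(I-S)G^{-1/2}.\tag{2.12}$$
We have $\widetilde K_s-K_s=\chi E\chi+(\chi K_s\chi-K_s)$. The last term has trace norm at most $2(\operatorname{Tr}K_s\operatorname{Tr}K_r)^{1/2}=O(e^{-cN})$. Summing the rank-one terms of (2.2) with the help of (2.11), we find
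$$\|S\|_1\le Ca^{1/2}N^{-1/3}+O(e^{-cN})\longrightarrow0.$$
Thus $\det(I-\widetilde K_s)=F_2(s)\det(I-S)\sim F_2(s)$.

*Step 3: the kernel.* Let $z=s+b$ and $w=s+b'$. Both terms of $L_s(z,\bar z)=K(z,\bar z)+\|k_z\|_*^2$ are nonnegative. By Lemma 2.4, each is $O(a^{-1/2}|\mathcal A(b)|^2)$. From (2.2), (2.8) and (2.11),
$$|E(z,w)|\le CN^{-1/3}|\mathcal A(b)\mathcal A(b')|,\qquad\|\chi E(z,\cdot)\|_*\le CN^{-1/3}a^{1/4}|\mathcal A(b)|.$$
Also $\|(1-\chi)k_z\|_*\le Ce^{-cN}|\mathcal A(b)|$, because $|K(z,y)|^2\le K(z,\bar z)K(y,y)$. Since $N^{-1/3}=o(a^{-1/2})$, we conclude that
$$\|k_z\|_*=O(a^{-1/4})|\mathcal A(b)|,\qquad\|\tilde k_z-k_z\|_*=o(a^{-1/4})|\mathcal A(b)|.$$
By (2.12), the difference $\widetilde L_s(z,w)-L_s(z,w)$ equals
$$E(z,w)+\bigl(G^{1/2}\tilde k_z,(I-S)^{-1}G^{1/2}\tilde k_w\bigr)-\bigl(G^{1/2}k_z,G^{1/2}k_w\bigr).$$
As $\|S\|\to0$, this is $o(a^{-1/2})|\mathcal A(b)\mathcal A(b')|$. ∎

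## 3. Right-Tail Asymptotics

We work in the coordinate $x=\varphi(\xi)$. The Janossy density for having particles at $x_i=s+b_i$, $1\le i\le k$, and no other particle in $(s,r]$ is [BS]
$$\mathcal J_s(\mathbf b):=\det(I-\widetilde K_s)\,\det\bigl[\widetilde L_s(s+b_i,s+b_j)\bigr]_{i,j=1}^k.$$

**Lemma 3.1.** *Uniformly for $-s\asymp a^{1/4}$ and distinct real $b_i\asymp a$,*
$$\mathcal J_s(\mathbf b)\sim F_2(s)\,\frac{\Delta(\mathbf b)^2\prod_i\mathcal A(b_i)^2}{\prod_{i,j}(\sqrt{b_i}+\sqrt{b_j})\prod_{i<j}(\sqrt{b_i}+\sqrt{b_j})^2}.$$

*Proof.* By Proposition 2.6, the holomorphic functions
$$Y(\beta,\beta'):=\frac{\sqrt a\,\widetilde L_s(s+a\beta,s+a\beta')}{\mathcal A(a\beta)\mathcal A(a\beta')}$$
converge to $(\sqrt\beta+\sqrt{\beta'})^{-1}$ locally uniformly for $\operatorname{Re}\beta,\operatorname{Re}\beta'>0$. By Cauchy's integral formula, their divided differences converge as well. Row and column operations turn $\det[Y(\beta_i,\beta_j)]/\Delta(\boldsymbol\beta)^2$ into a determinant of divided differences. This quotient therefore converges uniformly for $\beta_i$ in compact subsets of $(0,\infty)$. By Cauchy's determinant formula, its limit is
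$$\prod_{i,j}(\sqrt{\beta_i}+\sqrt{\beta_j})^{-1}\prod_{i<j}(\sqrt{\beta_i}+\sqrt{\beta_j})^{-2},$$
which is bounded away from zero. Rescaling and using $\det(I-\widetilde K_s)\sim F_2(s)$ proves the lemma. ∎

### 3.1 Proof of (1.2)

Put $\gamma:=\Gamma(a\varepsilon)$, so that $\gamma\to2$. Let $\mu:=a-\zeta_{N,k}$. Then $\Delta_{N,k}>a$ means that $\zeta_{N,k+1}<-\mu$. For a large constant $C_0$, define
$$\mathcal E:=\{\Delta_{N,k}>a,\quad a^{1/4}\le\mu\le C_0a^{1/4},\quad\zeta_{N,1}\le C_0a\}.$$

*Localization.* We have $\Theta(a)\sim\frac43a^{3/2}=o(N)$, and $\Theta'\le3\sqrt a$ on $[0,a]$. By (2.3), $T(a-t)\le Ce^{-\Theta(a)+3\sqrt a\,t}$ for $0\le t\le a$. The event $\{\Delta_{N,k}>a\}\setminus\mathcal E$ is covered by four cases.

- The case $\mu<a^{1/4}$ has probability at most $T(a-a^{1/4})^k\le Ce^{-k\Theta(a)+3ka^{3/4}}$.
- For an integer $j\in[C_0a^{1/4}-1,\,a/2]$, the case $j\le\mu<j+1$ has probability at most $Ce^{-k\Theta(a)+3k\sqrt a(j+1)-cj^3}$, by (2.5). For large $C_0$, the sum over $j$ is $O(e^{-k\Theta(a)})$.
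- The case $\mu\ge a/2$ has probability $O(e^{-ca^3})$, by (2.6).
- The case $\zeta_{N,1}>C_0a$ has probability at most $T(C_0a)$, which is $O(e^{-k\Theta(a)})$ if $C_0>k$.

Hence
$$\mathbb P(\Delta_{N,k}>a)=\mathbb P(\mathcal E)+O\bigl(e^{-k\Theta(a)+3ka^{3/4}}\bigr).\tag{3.1}$$

*The main term.* Regard $\mu$ now as an integration variable, and set $s=\varphi(-\mu)$ and $b_k=\varphi(a-\mu)-s$. By (II), there is a particle above $\varphi^{-1}(r)$ only with probability $O(e^{-cN})$. Therefore
$$\mathbb P(\mathcal E)=\int_{a^{1/4}}^{C_0a^{1/4}}\varphi'(a-\mu)\,\mathcal G(\mu)\,d\mu+O(e^{-cN}),$$
where $\mathcal G(\mu)$ is the integral of $\mathcal J_s(\mathbf b)$ over $b_k<b_{k-1}<\dots<b_1\le\varphi(C_0a)-s$. Uniformly in $\mu$, we have $\varphi'(a-\mu)\to1$ and $b_k\sim a$.

Substitute $b_i=b_k+t_i/(2\sqrt a)$ for $i<k$. Since $\omega'(b)=2\sqrt b+s/\sqrt b$, the difference $\omega(b_i)-\omega(b_k)$ tends to $t_i$ and is at least $t_i/2$. Lemma 3.1 and dominated convergence give, uniformly in $\mu$,
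$$\mathcal G(\mu)\sim F_2(s)\,e^{-k\omega(b_k)}\,(2\pi)^{-k}(2\sqrt a)^{1-3k^2}\,\Pi_k.$$
Here, by the Laguerre integral [DLMF, (5.14.5)],
$$\Pi_k:=\int_{t_1>\dots>t_{k-1}>0}\Delta(\mathbf t)^2\prod_it_i^2e^{-t_i}\,d\mathbf t=\prod_{j=0}^{k-2}j!\,(j+2)!.$$

It remains to express $F_2(s)$ and $\omega(b_k)$ in terms of $\mu$. Since $s^3=-\mu^3+O(aN^{-2/3})$, (IV) gives $F_2(s)\sim F_2(-\mu)$. Moreover, $\Theta'(a)=\gamma\sqrt a$ and $\Theta''\sim a^{-1/2}$ on $[a-\mu,a]$. So (2.7) gives
$$\omega(b_k)=\Theta(a-\mu)-\frac{\mu^2}{2\sqrt a}+o(1)=\Theta(a)-\gamma\sqrt a\,\mu+o(1).$$

The phase $k\gamma\sqrt a\,\mu-\mu^3/12$ is maximal at $\mu_*:=2\sqrt{k\gamma}\,a^{1/4}$, which is interior to the range of integration. At $\mu_*$ it has value $\frac43(k\gamma)^{3/2}a^{3/4}$ and second derivative $-\mu_*/2$. By (IV) and Laplace's method,
$$\mathbb P(\mathcal E)\sim2^{1/24}e^{\zeta'(-1)}(2\pi)^{-k}(2\sqrt a)^{1-3k^2}\,\Pi_k\cdot2\sqrt\pi\,\mu_*^{-5/8}\,e^{-k\Theta(a)+\frac43(k\gamma)^{3/2}a^{3/4}}.$$
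Since $\mu_*^{-5/8}\sim2^{-15/16}k^{-5/16}a^{-5/32}$, the factor in front of the last exponential is asymptotic to $C_k\,a^{-(48k^2-11)/32}$. Finally, $\frac43(2k)^{3/2}>3k$, so the error in (3.1) is negligible. This proves (1.2). ∎

### 3.2 Proof of (1.3)

Fix any admissible $V$ and any sequence $a_n\to\infty$. The law of $\Delta_{\mathrm{Ai},k}$ has no atoms, because the Airy process has a two-point correlation density. By (II), we can choose $N_n\uparrow\infty$ so fast that $a_nN_n^{-2/3}\to0$ and
$$|\mathbb P(\Delta_{N_n,k}>a_n)-\mathbb P(\Delta_{\mathrm{Ai},k}>a_n)|\le e^{-a_n^2}.$$
For fixed $a$, the first two terms of (1.2) converge to those of (1.3) as $N\to\infty$. We may thus also require that they differ by at most $1/n$ at $(N_n,a_n)$. Applying (1.2) along this sequence gives (1.3). ∎

## 4. Left-Tail Asymptotics

Let $\mathcal W$ be the wall $\xi_k=\xi_{k+1}=m$ of the chamber $\xi_1>\dots>\xi_N$. Write $\xi'$ for the other $N-2$ coordinates, and give $\mathcal W$ the measure $dm\,d\xi'$. On $\mathcal W$, define
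$$\psi_1:=\partial_k\psi=\det[\dots,\mathbf p'(m),\mathbf p(m),\dots],\qquad c_N:=\int_{\mathcal W}\psi_1^2.$$
We first compute $c_N$.

**Lemma 4.1.** *We have $c_N\to k/2$.*

*Proof.* The function $\psi$ is a constant multiple of $\Delta(\xi)e^{-\sum_iU(\xi_i)/2}$, and the Vandermonde product is harmonic. Hence $\nabla^2\psi=W\psi$, with the polynomial potential
$$W=\sum_i\Bigl(\tfrac14U'(\xi_i)^2-\tfrac12U''(\xi_i)\Bigr)-\sum_{i<j}\frac{U'(\xi_i)-U'(\xi_j)}{\xi_i-\xi_j}.$$
Let $\mathbf e$ be the sum of the first $k$ coordinate vectors. Direct differentiation gives Rellich's identity
$$\operatorname{div}\bigl[2(\partial_{\mathbf e}\psi)\nabla\psi-(|\nabla\psi|^2+W\psi^2)\,\mathbf e\bigr]=-(\partial_{\mathbf e}W)\,\psi^2.$$

Integrate this over the chamber; there is no contribution from infinity, as $\psi$ decays rapidly. On a wall with outer normal $\mathbf n$, we have $\psi=0$ and $\nabla\psi$ is parallel to $\mathbf n$. The flux density is therefore $|\nabla\psi|^2\,\mathbf e\cdot\mathbf n$, and it vanishes on every wall except $\mathcal W$. On $\mathcal W$, we have $\mathbf e\cdot\mathbf n=-1/\sqrt2$ and $|\nabla\psi|^2=2\psi_1^2$, and the surface element is $\sqrt2\,dm\,d\xi'$. Thus $2c_N=\mathbb E\,\partial_{\mathbf e}W$. Since $N^2\varepsilon^3=\kappa^{-3}$, this reads
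$$c_N=\frac1{2\kappa^3}\sum_{i=1}^k\mathbb E\Bigl[\tfrac12V'(\lambda_i)V''(\lambda_i)-\frac{V'''(\lambda_i)}{2N}-\frac1N\sum_{j\ne i}\partial_1V'[\lambda_i,\lambda_j]\Bigr].\tag{4.1}$$

All functions in (4.1) are polynomials. By (II), $\lambda_i\to B$ in probability for $i\le k$, and $\max_j|\lambda_j|$ has bounded moments of every order. We may therefore replace $\lambda_i$ by $B$ and the mean empirical measure by $\rho$. Each expectation then tends to $q_V'(B)$. By (2.1), $q_V'(B)=\pi^2(B-A)h(B)^2=\kappa^3$. ∎

For $V(x)=x^2/2$, formula (4.1) is the exact identity $c_N=\frac14\mathbb E(\lambda_1+\dots+\lambda_k)$.

The next lemma controls the remainder.

**Lemma 4.2.** *Uniformly in $N$,*
$$\int_{\mathcal W}(1+|m|)^d\bigl[\psi_1^2+(\partial_m\psi_1)^2\bigr]\le C.$$

*Proof.* We have $\partial_m\psi_1=\det[\dots,\mathbf p''(m),\mathbf p(m),\dots]$. Fix $m$. Integrate over the coordinates below $m$ by Lemma 2.2 with $l=k+1$, and then over the $k-1$ coordinates above $m$. This gives
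$$\int\bigl[\psi_1^2+(\partial_m\psi_1)^2\bigr]d\xi'\le|\mathbf p(m)|^2\bigl(|\mathbf p'(m)|^2+|\mathbf p''(m)|^2\bigr)\,T(m)^{k-1}D_{k+1}(m).\tag{4.2}$$
For $|m|\le r/2$, the right side is at most $C(1+|m|)^Ce^{-|m|}$, by (2.4) and Lemma 2.3.

For $|m|>r/2$, a crude bound suffices. On an interval $\mathcal I$, a polynomial $P$ of degree less than $N$ satisfies the Markov and Nikolskii inequalities
$$\sup_{\mathcal I}|P'|\le\frac{2N^2}{|\mathcal I|}\sup_{\mathcal I}|P|,\qquad\sup_{\mathcal I}|P|^2\le\frac{N^2}{|\mathcal I|}\int_{\mathcal I}P^2.$$
Take $\mathcal I\ni m$ of length $(N+|m|)^{-d}$, so that $U$ varies by $O(1)$ on $\mathcal I$. Applying these inequalities to each entry of $e^{U/2}\mathbf p$ gives
$$|\mathbf p^{(j)}(m)|^2\le(N+|m|)^C\int_{m-1}^{m+1}|\mathbf p|^2,\qquad j\le2.$$
Since $\int|\mathbf p|^2=N$, the right side of (4.2) is at most
$$(N+|m|)^C\,D_{k+1}(m)\int_{m-1}^{m+1}|\mathbf p|^2.$$
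By (II), the range $m>r/2$ contributes $O(e^{-cN})$ to the integral in the lemma. By (II) and Lemma 2.3, the range $m<-r/2$ contributes at most $N^CD_{k+1}(-r/2)=O(e^{-cN^2})$. ∎

### 4.1 Proof of (1.4)

Put $\xi_k=m+y/2$ and $\xi_{k+1}=m-y/2$. By the product formula for $\psi$, the density of $\Delta_{N,k}$ at $y$ is $y^2\int_{\mathcal W}\psi_1^2\,\theta_y$, where
$$\theta_y:=e^{2U(m)-U(m+y/2)-U(m-y/2)}\prod_{j\ne k,k+1}\Bigl(1-\frac{y^2}{4(m-\xi_j)^2}\Bigr)_+^2.$$
The positive parts enforce the ordering of the particles.

Let $\Lambda:=\sum_{j\ne k,k+1}(m-\xi_j)^{-2}$. The product above lies in $[1-y^2\Lambda/2,\,1]$. Also $-C\le U''(t)\le C(1+|t|)^d$. Hence
$$|\theta_y-1|\le Cy^2\bigl(\Lambda+(1+|m|)^d\bigr),\qquad0<y\le1.$$

As a function of $m$, $\psi_1$ is a multiple of $e^{-U(m)}\prod_{j\ne k,k+1}(m-\xi_j)^2$. So $\partial_m^2\log|\psi_1|=-2\Lambda-U''(m)$. Multiply by $\psi_1^2$ and integrate by parts in $m$. There are no boundary terms, because $\psi_1$ vanishes at the ends of the $m$-interval. We obtain
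$$\int_{\mathcal W}\psi_1^2\,\bigl(2\Lambda+U''(m)\bigr)=2\int_{\mathcal W}(\partial_m\psi_1)^2.$$

Lemma 4.2 now gives $\int_{\mathcal W}\psi_1^2\,|\theta_y-1|\le Cy^2$. The density of $\Delta_{N,k}$ is thus $c_Ny^2+O(y^4)$, uniformly in $N$. Integrating over $0<y<b$ and using Lemma 4.1 proves (1.4). ∎

### 4.2 Proof of (1.5)

Fix $b$ and let $N\to\infty$ in (1.4). By (II), the left side tends to $\mathbb P(\Delta_{\mathrm{Ai},k}<b)$. Since $c_N\to k/2$ and the remainder is uniform in $N$, (1.5) follows. ∎

## References

[BDK] R. Bhatia, C. Davis, F. Kittaneh, *Some inequalities for commutators and an application to spectral variation*, Aequationes Math. 41 (1991), 70–78.

[BS] A. Borodin, A. Soshnikov, *Janossy densities. I. Determinantal ensembles*, J. Stat. Phys. 113 (2003), 595–610.

[CGRT] T. Claeys, G. Glesner, G. Ruzza, S. Tarricone, *Jánossy densities and Darboux transformations for the Stark and cylindrical KdV equations*, arXiv:2303.09848.

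[DIK] P. Deift, A. Its, I. Krasovsky, *Asymptotics of the Airy-kernel determinant*, Comm. Math. Phys. 278 (2008), 643–678.

[DKM] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, *New results on the equilibrium measure for logarithmic potentials in the presence of an external field*, J. Approx. Theory 95 (1998), 388–475.

[DKMVZ] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, *Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory*, Comm. Pure Appl. Math. 52 (1999), 1335–1425.

[DLMF] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov/.

[HM] S. P. Hastings, J. B. McLeod, *A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation*, Arch. Rational Mech. Anal. 73 (1980), 31–51.

[J] K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998), 151–204.

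[K] A. B. J. Kuijlaars, *Universality*, Chapter 6 of *The Oxford Handbook of Random Matrix Theory*, Oxford University Press, 2011; arXiv:1103.5922.

[L] J. Liu, *Tail asymptotics for gaps in unitary ensembles and the Airy point process*, arXiv:2611.13666.

[LKTVZ] N. J. S. Loft, L. B. Kristensen, A. E. Thomsen, A. G. Volosniev, N. T. Zinner, *CONAN – the cruncher of local exchange coefficients for strongly interacting confined systems in one dimension*, arXiv:1603.02662.

[LMZ] J. Liu, Q. Mao, L. Zhang, *Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles*, arXiv:2609.39169.

[LZ] J. Liu, L. Zhang, *Large-gap asymptotics for β-ensembles*, arXiv:2612.43767.

[PeS] A. Perret, G. Schehr, *Near-extreme eigenvalues and the first gap of Hermitian random matrices*, J. Stat. Phys. 156 (2014), 843–876.

[PS03] L. Pastur, M. Shcherbina, *On the edge universality of the local eigenvalue statistics of matrix models*, Mat. Fiz. Anal. Geom. 10 (2003), 335–365.

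[R] F. Rellich, *Darstellung der Eigenwerte von Δu + λu = 0 durch ein Randintegral*, Math. Z. 46 (1940), 635–636.

[RZ] B. Rider, X. Zhou, *Janossy densities for unitary ensembles at the spectral edge*, Int. Math. Res. Not. (2008), Art. ID rnn037.

[TW] C. A. Tracy, H. Widom, *Level-spacing distributions and the Airy kernel*, Comm. Math. Phys. 159 (1994), 151–174.

[WBF] N. S. Witte, F. Bornemann, P. J. Forrester, *Joint distribution of the first and second eigenvalues at the soft edge of unitary ensembles*, Nonlinearity 26 (2013), 1799–1822.
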